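\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lam}[2]{\Lambda^{S^{#1}}_{V}[#2]}
\newcommand{\dets}[1]{\det\nolimits^{S^{#1}}}

\begin{document}

\title{Exchanges of Spanning Trees and the Uniqueness Problem
for the Determinants $\dets{r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that any two decompositions of the complete graph $K_{2d}$
into $d$ spanning trees are joined by at most $6d^3$ exchanges of
adjacent edges. This establishes the twin-star hypothesis, previously
known for $d\le5$, in every dimension. It also proves Staic's conjecture:
up to a scalar, exactly one non-zero multilinear function of vectors
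$v_{ij}\in k^d$, $1\le i<j\le 2d$, vanishes whenever the three sides of
a triangle carry the same vector. The main step is an augmenting chain
argument which moves a leaf of one tree to a prescribed vertex. On the
other hand, the corresponding conjecture of Lippold and Staic for
$r$-uniform hypergraphs is shown to be false for every $r\ge6$.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $d$ over a field $k$. Up to a
scalar, the determinant is the only multilinear function of $d$ vectors
of $V$ which vanishes when two of them coincide. In his work on an
exterior operad related to higher Hochschild homology, Staic
\cite{StaicOperad} met a two-index version of this property. The vectors
are now attached to the edges of the complete graph $K_n$, and the
function has to vanish when the three sides of a triangle carry the same
vector. He showed that such a function is zero if $n>2d$, and
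conjectured that for $n=2d$ these functions form a space of dimension
one. He later constructed a non-zero one, denoted by $\dets2$
\cite{StaicExistence}. Its uniqueness has remained open.

In this paper we prove uniqueness for all $d$, as a consequence of a
connectivity theorem for the decompositions of $K_{2d}$ into spanning
trees. We also consider the extension of the conjecture, due to Lippold
and Staic \cite{LSpartitions,LSexistence}, in which the vectors are
attached to the $r$-subsets of a set with $rd$ elements. We show that it
fails for each $r\ge6$.

\subsection{Basic notation}

Set $I_n:=\{1,\ldots,n\}$ and fix a basis $e_1,\ldots,e_d$ of $V$. For
given $r$ and $n$, an $r$-subset of $I_n$ will be called a \emph{face}
and an $(r+1)$-subset a \emph{simplex}, so that each simplex contains
$r+1$ faces. Consider $V^{\otimes\binom nr}$, with one factor for each
face. The space $\Lam rn$ is its quotient by the span of the tensors
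$\bigotimes_fv_f$ in which all the faces of some simplex carry the same
vector. Thus $\Lam1n$ is the $n$-th exterior power of $V$. The
conjectures above state that
\begin{equation}\label{conj}
\dim\Lam r{rd}=1\ ,
\end{equation}
for $r=2$ and for arbitrary $r$, respectively.

A \emph{colouring} is a map $c$ from the edges of $K_{2d}$ to $I_d$. We
write $T_a$ for the set of edges of colour $a$, and $\deg_a(x)$ for the
degree of the vertex $x$ in $T_a$. If each $T_a$ is a spanning tree, $c$
is a \emph{tree colouring}. Since $K_{2d}$ has $d(2d-1)$ edges, any
other colouring has a monochromatic cycle. Tree colourings are called
cycle-free $d$-partitions in \cite{FLNSS,LSS}. An \emph{exchange} is the
passage from a tree colouring to another tree colouring by interchanging
the colours of two edges \emph{having a common vertex}. A \emph{twin
star} with centres $u,v$ is a spanning tree of $K_{2d}$ which contains
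the edge $uv$ and in which both $u$ and $v$ have degree $d$.

\subsection{The strategy}

A multilinear function of the vectors $v_{ij}$ is determined by its
values on the basis vectors, that is, on colourings. Lippold, Staic and
Stancu \cite{LSS} observed that the triangle condition forces such a
function to vanish outside the tree colourings, and to change sign when
a tree colouring is modified inside one triangle. Uniqueness therefore
becomes a problem of connectivity. They also proposed to solve it by
induction: if one of the trees is a twin star, then deleting its centres
leaves a tree colouring of $K_{2d-2}$. The assertion that a twin star
can always be reached is the \emph{twin-star hypothesis} of
\cite{FLNSS}.

The difficulty is that the effect of a move on a given tree is dictated
by the other $d-1$ trees. We avoid it by working at a leaf $\ell$ of
$T_1$, and by rooting all the trees at $\ell$. This orients $K_{2d}$ in
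such a way that every other vertex has exactly $d-1$ incoming edges. Two
kinds of exchange then allow the pendant edge of $T_1$ to jump from a
vertex to another one, while the rest of $T_1$ stays fixed. If a vertex
$t$ cannot be reached by a chain of such jumps, then there is a set of
vertices containing $t$ which is entered only by edges of colour $1$.
Counting these edges shows that $\deg_1(t)=d$, the largest possible
value. Hence a leaf can be attached to any vertex which has room for it
(Proposition \ref{leaf}), and a twin star can be assembled one leaf at a
time.

For large $r$ the situation is different. The relations belonging to one
simplex fill only a small fraction of $V^{\otimes\binom nr}$, and each
simplex shares a face with comparatively few others. A local lemma for
subspaces then shows that the quotient is very large.

\subsection{Main results}

The first result is purely combinatorial.

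\begin{theorem}\label{connect}
For every $d\ge1$, any two tree colourings of $K_{2d}$ are joined by a
sequence of at most $6d^3$ exchanges.
\end{theorem}

Each exchange is an instance of the triangle involutions of \cite{LSS}
(see Remark \ref{involution}). Theorem \ref{connect} therefore proves
Conjecture 3.2 of \cite{FLNSS}, according to which these involutions act
transitively, and with it the twin-star hypothesis. It also shows that
the moves which recolour all three sides of a triangle are never needed.
The second result is Staic's conjecture.

\begin{theorem}\label{unique}
Let $k$ be a field with more than two elements. Then
$\dim\Lam2{2d}=1$ for every $d\ge1$. Equivalently, a multilinear
function of $(v_{ij})_{1\le i<j\le2d}$ which vanishes whenever
$v_{xy}=v_{xz}=v_{yz}$ for some $x<y<z$ is a scalar multiple of
$\dets2$.
\end{theorem}

The third result concerns hypergraphs.

\begin{theorem}\label{failure}
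Let $k$ be any field, and let $r\ge2$, $d\ge2$, $n\ge r+2$. If
\begin{equation}\label{condition}
\frac{n-r-1}{d^{\,r+1}}\binom{d+r}{r+1}\le\frac{r^r}{(r+1)^{r+1}}\ ,
\end{equation}
then
\begin{equation}\label{lower}
\dim\Lam rn\ge\Bigl(\frac{r-1}{r+1}\,d\Bigr)^{\binom nr}\ .
\end{equation}
In particular, \eqref{conj} is false in each of the following cases:
\begin{itemize}
\item[\it i.] $r\ge6$ and $d=15$;
\item[\it ii.] $r\ge11$ and $d=2$;
\item[\it iii.] $r\ge13$ and $2\le d\le(r-1)!/8$.
\end{itemize}
\end{theorem}

Thus the assertion that \eqref{conj} holds for all $d$ is true for
$r\le2$ and false for $r\ge6$. We do not decide it for $r=3,4,5$.

Theorem \ref{unique} was proved for $d=2$ by Staic \cite{StaicOperad}
and for $d=3$ by Lippold, Staic and Stancu \cite{LSS}. Fyfe, Lippold,
Nyadjo Fonga, Staic and Stancu \cite{FLNSS} showed that the general case
is equivalent to the twin-star hypothesis, and checked the latter for
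$d=4$. The case $d=5$ is a recent result of Nyadjo Fonga \cite{Fonga}.
For $r\ge3$, Eq.~\eqref{conj} was verified for $(r,d)=(3,2)$ in
\cite{LSpartitions}. The existence of a non-zero map $\dets r$ in
characteristic zero is due to Lippold and Staic \cite{LSexistence} for
$r=3$, and follows in general from the acyclic partitions of Carter,
Montoya and Staic \cite{CMS}.

If the two edges are not required to meet, connectivity under exchanges
is the graphic case of a conjecture of White \cite{White}. That case was
settled by Farber, Richter and Shank \cite{FRS} for two trees and by
Blasiak \cite{Blasiak} in general. We do not use these results. Our use
of shortest chains is modelled on the augmenting path method for matroid
partition, which goes back to Edmonds \cite{Edmonds}. The local lemma
for subspaces is due to Ambainis, Kempe and Sattath \cite{AKS}, and was
extended up to Shearer's bound \cite{Shearer} by Sattath, Morampudi,
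Laumann and Moessner \cite{SMLM}. We prove the version that we need, in
which the constraints are grouped into cliques as in \cite{KSX}.

\section{Combinatorial lemmas for spanning trees}\label{sectrees}

In this section we describe three kinds of exchange, and then combine
two of them in order to move a leaf. The outcome, Proposition
\ref{leaf}, is the main ingredient in the proof of Theorem
\ref{connect}. Throughout the section $d\ge2$, and all colourings are
tree colourings of $K_{2d}$.

\subsection{Elementary exchanges}

A vertex $x$ lies on $2d-1$ edges, and on at least one of each colour.
Hence
\begin{equation}\label{degree}
\deg_1(x)\le d\ ,
\end{equation}
with equality if and only if $x$ is a leaf of each of $T_2,\ldots,T_d$.

\begin{lem}\label{slide}
If $xy$ and $xz$ are distinct edges of $T_1$, then one of them can be
exchanged with $yz$. This lowers $\deg_1(x)$ by one, and does not change
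the degrees of the vertices other than $x,y,z$.
\end{lem}

\begin{proof}
The edge $yz$ has a colour $b\ne1$. The vertices $y$ and $z$ lie in
different components of $T_b-yz$, and by symmetry we may assume that $x$
lies in the component of $z$. Then $T_b-yz+xy$ and $T_1-xy+yz$ are
spanning trees.
\end{proof}

Now let $\ell$ be a leaf of $T_1$ and let $q$ be its neighbour in $T_1$.
Root all the trees at $\ell$. For $x\ne\ell$ and $a\in I_d$, denote by
$p_a(x)$ the parent of $x$ in $T_a$, and by $S_a(x)$ the set of
descendants of $x$ in $T_a$, including $x$ itself. Let $h(x)$ be the
colour of the edge $\ell x$, and set
$$
C(x):=S_{h(x)}(x)\ .
$$
Note that $h(x)=1$ only for $x=q$.

Let $z\ne\ell,q$. We say that a colour $a$ is \emph{open at $z$} if
$$
a\ne1\qquad\hbox{and}\qquad p_a(z)\notin C(z)\ .
$$
The colour $h(z)$ is always open at $z$, because $p_{h(z)}(z)=\ell$.

\begin{lem}\label{moves}
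Let $z\ne\ell,q$.
\begin{itemize}
\item[\it i.] If $a\ne h(z)$ is open at $z$, then the edges $z\ell$ and
$zp_a(z)$ can be exchanged. In the new colouring the parents of $z$ in
the colours $a$ and $h(z)$ are interchanged, and all other parents are
the same.
\item[\it ii.] If $q\in C(z)$, then the edges $\ell q$ and $\ell z$ can
be exchanged. In the colour $h(z)$ the path from $q$ to $z$ is reversed,
while the vertices outside this path keep their parents and their sets
of descendants.
\end{itemize}
\end{lem}

\begin{proof}
Set $b:=h(z)$. Deleting $z\ell$ from $T_b$ separates $C(z)$ from the
remaining vertices. In case {\it i} the two parts are joined again by
$zp_a(z)$, and in case {\it ii} by $\ell q$. In case {\it i}, deleting
$zp_a(z)$ from $T_a$ separates $S_a(z)$ from a part containing $\ell$,
and $z\ell$ joins them again. In case {\it ii}, $T_1-\ell q+\ell z$ is a
spanning tree since $\ell$ is a leaf of $T_1$. The description of the
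new rooted trees is immediate.
\end{proof}

\subsection{Moving a leaf}

For $x\ne\ell$ and $z\ne\ell,q$, write $x\Rightarrow z$ if $x\in S_a(z)$
for some colour $a$ which is open at $z$. In particular $x\Rightarrow z$
for all $x\in C(z)$. A \emph{chain} of length $m\ge0$ is a sequence
$z_0\Rightarrow z_1\Rightarrow\cdots\Rightarrow z_m$.

\begin{lem}\label{chain}
If $t\ne\ell,q$ and $\deg_1(t)<d$, then there is a chain from $q$
to~$t$.
\end{lem}

\begin{proof}
Let $Z$ be the set of vertices from which there is a chain to $t$. Thus
$t\in Z$ and $\ell\notin Z$. Suppose that $q\notin Z$. Then
$S_a(z)\subseteq Z$ whenever $z\in Z$ and $a$ is open at $z$; in
particular, $C(z)\subseteq Z$ for all $z\in Z$.

We claim that
\begin{equation}\label{closed}
S_a(y)\subseteq Z\qquad\hbox{for all }y\in Z\hbox{ and all }a\ne1\ .
\end{equation}
Follow the path from $y$ to $\ell$ in $T_a$, and let $z$ be its first
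vertex such that $p_a(z)\notin Z$. Then $z\in Z$, and $a$ is open at $z$
because $C(z)\subseteq Z$. Hence $S_a(y)\subseteq S_a(z)\subseteq Z$,
which is \eqref{closed}.

Orient each edge of $K_{2d}$ from the child to the parent, in the tree
to which it belongs. No edge leaves $\ell$. Every other vertex has one
outgoing edge of each colour, and therefore $d-1$ incoming edges. If
$s:=|Z|$, the number of edges entering $Z$ from outside is thus
\begin{equation}\label{entering}
(d-1)s-\binom s2=\frac s2\,(2d-1-s)\ .
\end{equation}
By \eqref{closed}, all of them have colour $1$, so that their tails are
distinct. These tails lie outside $Z\cup\{\ell\}$, and none of them is
$q$, since $p_1(q)=\ell$. The number \eqref{entering} is therefore at
most $2d-2-s$, which forces $s=1$. But then $Z=\{t\}$, and the $d-1$
edges entering $t$ have colour $1$. Together with the edge $tp_1(t)$
they give $\deg_1(t)=d$, contrary to the hypothesis.
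\end{proof}

Performing one step of a chain modifies the trees, and so the relation
$\Rightarrow$. The next lemma shows that this does no harm if the chain
is as short as possible.

\begin{lem}\label{step}
Let $q=z_0\Rightarrow z_1\Rightarrow\cdots\Rightarrow z_m=t$, $m\ge1$,
be a shortest chain from $q$ to $t$. With at most two exchanges one can
replace $T_1$ by $T_1-\ell q+\ell z_1$, in such a way that in the new
colouring there is a chain of length at most $m-1$ from $z_1$ to $t$.
\end{lem}

\begin{proof}
The vertices $z_i$ are distinct. For each $i\ge1$ choose a colour $a_i$,
open at $z_i$, such that $z_{i-1}\in S_{a_i}(z_i)$. Set $a:=a_1$ and
$b:=h(z_1)$. If $a\ne b$, apply Lemma \ref{moves}{\it i} at $z_1$. In
both cases the edge $\ell z_1$ now has colour $a$, and $q$ is a
descendant of $z_1$ in $T_a$. We may then apply Lemma
\ref{moves}{\it ii} at $z_1$, which changes $T_1$ as required. If $m=1$
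there is nothing more to prove, so let $m\ge2$.

Primes will refer to the final colouring, and unprimed symbols to the
initial one. Among the colours different from $1$, only $a$ and $b$ have
been modified, in the following way.
\begin{itemize}
\item[(A)] If $q\notin S_a(x)$, then $p'_a(x)=p_a(x)$ and
$S'_a(x)=S_a(x)$. Indeed, the subtree on $S_a(z_1)$ has been cut off and
attached to $\ell$ at $q$, and this only affects the vertices on the old
path from $q$ to $\ell$.
\item[(B)] If $b\ne a$ and $x\ne z_1$, then $p'_b(x)=p_b(x)$, and
$S'_b(x)$ is either $S_b(x)$ or $S_b(x)\cup C(z_1)$. Indeed, the subtree
on $C(z_1)$ has been cut off from the root and attached, at $z_1$, to
another vertex.
\end{itemize}
Let $i\ge2$. Then $h'(z_i)=h(z_i)$. Since the chain is a shortest one,
$q\Rightarrow z_i$ does not hold. The colours $a_i$ and $h(z_i)$ are
open at $z_i$, so that
$$
q\notin S_{a_i}(z_i)\ ,\qquad q\notin C(z_i)\ .
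$$
By (A) and (B) it follows that
$$
p'_{a_i}(z_i)=p_{a_i}(z_i)\ ,\qquad
S'_{a_i}(z_i)\supseteq S_{a_i}(z_i)\ ,
$$
and that either $C'(z_i)=C(z_i)$ or $z_1\in C'(z_i)$. In the first case
$a_i$ is still open at $z_i$, and $z_{i-1}\Rightarrow z_i$ holds in the
new colouring. In the second case $z_1\Rightarrow z_i$ holds in the new
colouring. By induction on $i$, the new colouring has a chain of length
at most $i-1$ from $z_1$ to $z_i$. Take $i=m$.
\end{proof}

\begin{prop}\label{leaf}
Let $\ell$ be a leaf of $T_1$, with neighbour $q$, and let $t\ne\ell,q$
satisfy $\deg_1(t)<d$. With at most $4d-4$ exchanges one obtains a tree
colouring whose first tree is $T_1-\ell q+\ell t$.
\end{prop}

\begin{proof}
By Lemma \ref{chain} there is a chain from $q$ to $t$. A shortest one
consists of distinct vertices different from $\ell$, so that its length
is at most $2d-2$. Apply Lemma \ref{step} repeatedly, choosing at each
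stage a shortest chain from the current neighbour of $\ell$ to $t$.
\end{proof}

\begin{remark}
By \eqref{degree}, the hypothesis $\deg_1(t)<d$ is also necessary.
\end{remark}

\section{Relations in $\Lam rn$}\label{secrelations}

Here we consider the linear algebra of the defining relations. For $r=2$
we express them in terms of tree colourings. For general $r$ we estimate
the dimension that is lost when they are imposed one simplex at a time.

\subsection{The triangle relations}

In this subsection $r=2$, $n=2d$ and $k$ has more than two elements. We
identify the dual of $\Lam2{2d}$ with the space $\mathcal P$ of
multilinear functions of $(v_{ij})_{1\le i<j\le2d}$ which vanish when
the sides of some triangle carry the same vector. For $P\in\mathcal P$
and a colouring $c$, let $P(c)$ be the value of $P$ at
$v_{ij}=e_{c(ij)}$. Lemmas \ref{cycles} and \ref{sign} are due to
Lippold, Staic and Stancu \cite{LSS}, who assume
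$\mathrm{char}\,k\ne2,3$, and Lemma \ref{existence} is due to Staic
\cite{StaicExistence}. We include the short proofs, which require no
assumption on the characteristic.

Fix $P\in\mathcal P$, a triangle, and the vectors on all the remaining
edges, and regard $P$ as a trilinear function. For $u,w\in V$ and
$\lambda\in k$,
$$
0=P(u+\lambda w,u+\lambda w,u+\lambda w)
=\lambda A(u,w)+\lambda^2A(w,u)\ ,
$$
where $A(u,w):=P(w,u,u)+P(u,w,u)+P(u,u,w)$. Taking two distinct non-zero
values of $\lambda$ gives
\begin{equation}\label{three}
P(w,u,u)+P(u,w,u)+P(u,u,w)=0\ .
\end{equation}
Expanding $A(u_1+u_2,u_3)-A(u_1,u_3)-A(u_2,u_3)$, we also get
\begin{equation}\label{six}
\sum_{\pi}P(u_{\pi(1)},u_{\pi(2)},u_{\pi(3)})=0\ ,
\end{equation}
where $\pi$ runs over the permutations of $I_3$.

\begin{lem}\label{cycles}
If $P\in\mathcal P$ and $c$ is not a tree colouring, then $P(c)=0$.
\end{lem}

\begin{proof}
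The colouring $c$ has a monochromatic cycle, of colour $a$ say, and we
use induction on its length. Length three is the definition of
$\mathcal P$. If the cycle is longer, let $x,y,z$ be consecutive
vertices on it. Eq.~\eqref{three}, applied to the triangle $xyz$, writes
$-P(c)$ as the sum of the values of $P$ on two colourings which agree
with $c$ outside this triangle and in which $xz$ has colour $a$. Both of
them have a shorter cycle of colour $a$.
\end{proof}

\begin{lem}\label{sign}
If $P\in\mathcal P$ and the tree colourings $c,c'$ differ by an
exchange, then $P(c')=-P(c)$.
\end{lem}

\begin{proof}
The two exchanged edges are sides of a triangle. Consider the distinct
colourings obtained from $c$ by rearranging the colours on its sides. By
\eqref{three} or \eqref{six}, the values of $P$ on them add up to zero.
By Lemma \ref{cycles}, it is enough to show that at most two of them are
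tree colourings, since these must then be $c$ and $c'$.

If a colour occurs on exactly one side, deleting this side from its tree
separates one vertex of the triangle from the other two. The side
joining these two vertices would close a cycle, and we call it forbidden
for that colour. If the colours on the triangle are $a,a,b$, then $b$
has at most two possible positions, as required. Suppose that the three
colours are distinct. If their forbidden sides are distinct, exactly two
rearrangements avoid them. If two colours have the same forbidden side,
then the third colour has to occupy that side, which again leaves at
most two rearrangements.
\end{proof}

\begin{remark}\label{involution}
The involution attached in \cite{LSS} to a triangle sends a tree
colouring to the only other one which agrees with it outside that
triangle. An exchange is therefore the involution of the triangle
spanned by its two edges.
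\end{remark}

Let $\epsilon_1,\ldots,\epsilon_{2d-1}$ be the standard basis of
$k^{2d-1}$, and set $\epsilon_{2d}:=0$. The $d(2d-1)$ vectors
$(\epsilon_i-\epsilon_j)\otimes v_{ij}\in k^{2d-1}\otimes V$, $i<j$,
are the columns of a square matrix. Set
\begin{equation}\label{defD}
D\bigl((v_{ij})\bigr):=
\det\bigl((\epsilon_i-\epsilon_j)\otimes v_{ij}\bigr)_{1\le i<j\le2d}\ .
\end{equation}
Up to a sign, this is the map $\dets2$ of \cite{StaicExistence}.

\begin{lem}\label{existence}
$D\in\mathcal P$, and $D(c)=\pm1$ for every tree colouring $c$.
\end{lem}

\begin{proof}
If $v_{xy}=v_{xz}=v_{yz}$, with $x<y<z$, then the column $xz$ is the sum
of the columns $xy$ and $yz$. For a tree colouring the matrix is block
diagonal, after permuting rows and columns. Its blocks are the incidence
matrices of the trees $T_a$ with one row deleted, and each of them has
determinant $\pm1$.
\end{proof}

\subsection{A local lemma for the simplex relations}

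Now let $k$ be any field, $r\ge2$ and $n\ge r+2$. Set
$$
N:=\binom nr\ ,\qquad m:=n-r-1\ ,\qquad
\rho:=\frac1{d^{\,r+1}}\binom{d+r}{r+1}\ .
$$
Each face lies in $m+1$ simplices. For a simplex $X$ write
$V^{\otimes N}=H_X\otimes H'_X$, where $H_X$ is the product of the $r+1$
factors indexed by the faces of $X$. Let $W_X\subseteq H_X$ be the span
of the tensors $v^{\otimes(r+1)}$, $v\in V$. These tensors are
symmetric, so that $\dim W_X\le\rho\dim H_X$. For a family $\F$ of
simplices, set
$$
U_\F:=\sum_{X\in\F}W_X\otimes H'_X\ ,\qquad
\delta(\F):=d^{-N}\dim\bigl(V^{\otimes N}/U_\F\bigr)\ .
$$
Then $\delta(\emptyset)=1$, and $\dim\Lam rn=d^N\delta(\F)$ when $\F$
consists of all the simplices.

\begin{lem}\label{one}
Let $\F'\subseteq\F$, and suppose that no member of $\F'$ has a face in
common with the simplex $X$. Then
$$
\delta(\F\cup\{X\})\ge\delta(\F)-\rho\,\delta(\F')\ .
$$
\end{lem}

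\begin{proof}
By hypothesis $U_{\F'}=H_X\otimes U'$ for a subspace $U'\subseteq H'_X$.
The image of $W_X\otimes H'_X$ in
$V^{\otimes N}/U_{\F'}=H_X\otimes(H'_X/U')$ is $W_X\otimes(H'_X/U')$,
whose dimension is at most $\rho\,d^N\delta(\F')$. Its image in the
further quotient $V^{\otimes N}/U_\F$ cannot be larger.
\end{proof}

For a face $f$, let $\F_f$ be the set of members of $\F$ containing $f$.

\begin{lem}\label{local}
Assume \eqref{condition}, and set $\xi:=1/(m(r+1))$. Then, for every
family $\F$ and every face $f$,
\begin{equation}\label{clique}
\delta(\F)\ge\bigl(1-|\F_f|\,\xi\bigr)\,\delta(\F\setminus\F_f)\ .
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|\F|$. There is nothing to prove if $\F_f$ is
empty, so that we may assume that $\F^0:=\F\setminus\F_f$ is smaller
than $\F$. Fix $X\in\F_f$, and let $f_1,\ldots,f_r$ be its faces other
than $f$. Let $\F^i$ be obtained from $\F^{i-1}$ by removing the
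simplices which contain $f_i$. Since $X\notin\F^0$, at most $m$
simplices are removed at each step. By the inductive hypothesis,
$$
\delta(\F^{i-1})\ge(1-m\xi)\,\delta(\F^i)
=\frac r{r+1}\,\delta(\F^i)\ ,
$$
$i\in I_r$. Condition \eqref{condition} reads
$m\rho\le r^r/(r+1)^{r+1}$, and therefore
$$
\rho\,\delta(\F^r)\le\rho\Bigl(\frac{r+1}r\Bigr)^r\delta(\F^0)
\le\xi\,\delta(\F^0)\ .
$$
No member of $\F^r$ has a face in common with $X$. By Lemma \ref{one},
adding $X$ to any family which contains $\F^0$ lowers $\delta$ by at
most $\xi\,\delta(\F^0)$. Adding the members of $\F_f$ to $\F^0$ one at
a time gives \eqref{clique}.
\end{proof}

\section{Twin stars and the uniqueness problem}\label{secproofs}

We first use Proposition \ref{leaf} to bring all the edges at two given
vertices into a standard form. The three main theorems are then proved
in the last subsection.

\subsection{Reduction to a twin star}

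For $1\le i<j\le2d$, set
$$
c_d(ij):=\begin{cases}
\lceil i/2\rceil\ ,& i+j\hbox{ odd}\ ,\\
\lceil j/2\rceil\ ,& i+j\hbox{ even}\ .
\end{cases}
$$
This colouring corresponds to the element $E_d$ of \cite{LSS}. Its first
colour is the twin star in which $1$ is joined to the even vertices and
$2$ to the odd ones. For $a\ge2$ the edges $\{1,2a-1\}$ and $\{2,2a\}$
have colour $a$. On the vertices $3,\ldots,2d$ one finds $c_{d-1}$,
after shifting vertices and colours. By induction, $c_d$ is a tree
colouring.

\begin{prop}\label{twin}
Let $d\ge2$. With at most $8d^2-4d-5$ exchanges, any tree colouring of
$K_{2d}$ can be transformed into one which agrees with $c_d$ on all the
edges containing the vertex $1$ or the vertex $2$.
\end{prop}

\begin{proof}
Set $u:=1$ and $v:=2$.

\smallskip\noindent{\it Step 1: the edge $uv$.}
By \eqref{degree} and Lemma \ref{slide}, at most $d-1$ exchanges make
$v$ a leaf of $T_1$. Suppose that $uv\notin T_1$. If $\deg_1(u)=d$,
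apply Lemma \ref{slide} once to two edges of $T_1$ at $u$. This does not
involve $v$, which remains a leaf. Now $\deg_1(u)<d$, and Proposition
\ref{leaf} attaches $v$ to $u$. Thus $uv\in T_1$ after at most
$d+(4d-4)$ exchanges.

\smallskip\noindent{\it Step 2: a twin star.}
Suppose that some vertex has distance at least two from $\{u,v\}$ in
$T_1$. Then
$$
\deg_1(u)+\deg_1(v)\le2d-1\ ,
$$
so that one of $u,v$ has degree less than $d$. A vertex at maximal
distance from $\{u,v\}$ is a leaf, and by Proposition \ref{leaf} we can
attach it to that one of $u,v$. This increases the number of vertices
at distance one from $\{u,v\}$. After at most $2d-2$ repetitions, that
is, at most $(2d-2)(4d-4)$ exchanges, we have $\deg_1(u)+\deg_1(v)=2d$.
By \eqref{degree}, $T_1$ is a twin star with centres $u,v$.

Whenever $T_1$ is such a twin star, $u$ is a leaf of each of
$T_2,\ldots,T_d$. Hence the $d-1$ edges at $u$ outside $T_1$ carry the
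colours $2,\ldots,d$ once each, and any two of them can be exchanged.
The same is true at $v$.

\smallskip\noindent{\it Step 3: the leaves of the twin star.}
If $T_1$ is not the first tree of $c_d$, then there are an odd vertex
$x\ge3$ and an even vertex $y\ge4$ such that $ux,vy\in T_1$. Let
$b\ge2$ be the colour of $xy$. With at most one exchange at $u$ and one
at $v$, we give the colour $b$ to both $uy$ and $vx$. The complete graph
on $\{u,v,x,y\}$ is now the union of a path of colour $1$ and a path of
colour $b$. Interchange, in this order, the colours of
$$
uv\hbox{ and }vx\ ,\qquad ux\hbox{ and }uy\ ,\qquad vy\hbox{ and }uv\ .
$$
The path of colour $1$, listed by its vertices, changes as follows:
$$
(x,u,v,y)\ \to\ (u,x,v,y)\ \to\ (u,y,v,x)\ \to\ (y,u,v,x)\ .
$$
At each stage the other three edges also form a path through the four
vertices. Replacing a subtree of a tree by another tree on the same
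vertices gives a tree, so that these three moves are exchanges. At the
end $T_1$ is the twin star in which $x$ and $y$ have changed places.
After at most $d-1$ repetitions, that is, at most $5(d-1)$ exchanges,
$T_1$ is the first tree of $c_d$.

\smallskip\noindent{\it Step 4: the other colours at the centres.}
With at most $d-2$ exchanges at each of $u$ and $v$, we arrange the
colours $2,\ldots,d$ on their edges as in $c_d$.

\smallskip
The total number of exchanges is at most
$$
d+(2d-1)(4d-4)+5(d-1)+2(d-2)=8d^2-4d-5\ ,
$$
as stated.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{connect}]
Exchanges are reversible, so it is enough to show that any tree
colouring can be transformed into $c_d$ by at most $3d^3$ exchanges.
This is trivial for $d=1$. For $d\ge2$, first apply Proposition
\ref{twin}. The vertices $1$ and $2$ are then leaves of
$T_2,\ldots,T_d$, attached to vertices in $\{3,\ldots,2d\}$. Deleting
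them gives a tree colouring of the complete graph on $\{3,\ldots,2d\}$
by the colours $2,\ldots,d$, and each exchange in this smaller graph is
also an exchange in $K_{2d}$. By induction, at most $3(d-1)^3$ further
exchanges lead to $c_d$. Finally,
$$
3d^3-3(d-1)^3-(8d^2-4d-5)=d^2-5d+8>0\ ,
$$
which gives the bound.
\end{proof}

\begin{remark}
For $d\ge2$, a cyclic permutation of the colours changes the colour of
every edge, and so requires at least $d(2d-1)/2$ exchanges. The bound of
Theorem \ref{connect} is thus within a factor $O(d)$ of the optimal one.
\end{remark}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $P\in\mathcal P$. By Lemma \ref{existence} there is $\lambda\in k$
such that $Q:=P-\lambda D\in\mathcal P$ vanishes on $c_d$. By Theorem
\ref{connect} and Lemma \ref{sign}, $Q$ vanishes on all tree colourings.
By Lemma \ref{cycles} it vanishes on all the other colourings. Since $Q$
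is multilinear, $Q=0$. Hence $\mathcal P$ is spanned by the non-zero
function \eqref{defD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
For every family $\F$ and every face $f$,
$$
|\F_f|\,\xi\le\frac{m+1}{m(r+1)}\le\frac2{r+1}\ .
$$
Start from the family of all simplices, and remove those containing each
of the $N$ faces in turn. This ends with the empty family, and $N$
applications of Lemma \ref{local} give \eqref{lower}.

Now let $n=rd$. The right hand side of \eqref{lower} is greater than one
for $r\ge6$ and $d\ge2$, so that it only remains to check
\eqref{condition} in the three cases. Denote its two sides by
$$
L(r,d):=\frac{r(d-1)-1}{d^{\,r+1}}\binom{d+r}{r+1}\ ,\qquad
R(r):=\frac{r^r}{(r+1)^{r+1}}\ .
$$
We have
$$
L(6,15)=\frac{83\cdot116280}{15^7}<0.0565<\frac{6^6}{7^7}=R(6)\ ,
$$
$$
L(11,2)=\frac{130}{4096}<0.0318<\frac{11^{11}}{12^{12}}=R(11)\ .
$$
For fixed $d$, the ratio
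$$
\frac{L(r+1,d)}{L(r,d)}
=\frac{(r+1)(d-1)-1}{r(d-1)-1}\cdot\frac{d+r+1}{d(r+2)}
$$
decreases with $r$. It is less than $3/4$ both at $(r,d)=(6,15)$ and at
$(r,d)=(11,2)$. On the other hand, for $r\ge6$,
$$
\frac{R(r+1)}{R(r)}
=\Bigl(\frac{(r+1)^2}{r(r+2)}\Bigr)^r\Bigl(\frac{r+1}{r+2}\Bigr)^2
>\frac{49}{64}>\frac34\ .
$$
Cases {\it i} and {\it ii} follow by induction on $r$.

For case {\it iii}, note that $R(r)>1/(\mathrm e(r+1))$, and that
$$
L(r,d)<\phi(d):=\frac{rd}{(r+1)!}\prod_{i=1}^r\Bigl(1+\frac id\Bigr)\ .
$$
The function $\phi$ is a combination of $d,1,d^{-1},\ldots,d^{1-r}$ with
positive coefficients, hence it is convex for $d>0$. It is therefore
enough to bound it by $1/(\mathrm e(r+1))$ at $d=2$ and at
$d_0:=(r-1)!/8$. At the first point $\phi(2)=r(r+2)/2^r$, and the
inequality $\mathrm e\,r(r+1)(r+2)\le2^r$ holds for $r=13$ and, by
induction, for all larger $r$. At the second point $d_0\ge r(r+1)/2$, so
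that the product in $\phi(d_0)$ is at most $\mathrm e$. Since
$\mathrm e^2<8$,
$$
\phi(d_0)\le\frac{\mathrm e}{8(r+1)}<\frac1{\mathrm e(r+1)}\ ,
$$
and the proof is complete.
\end{proof}

\begin{remark}
For $r\le2$ the space $\Lam rn$ is zero when $n>rd$. This also fails for
large $r$. Indeed, $\rho$ is a decreasing function of $d$, so that
Theorem \ref{failure} gives $\Lam rn\ne0$ for all $d\ge2$ and
$$
r+2\le n\le r+1+\frac{2^{r+1}}{\mathrm e(r+1)(r+2)}\ .
$$
\end{remark}

\end{document}
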